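# Finitely generated subgroups of branch GGS groups and of periodic multi-EGS and Grigorchuk groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $G$ be a GGS group on the $p$-adic tree with non-constant defining vector, periodic or not. We prove that every finitely generated subgroup of $G$ is commensurable with $G^k\times\mathbb Z^m$ for a unique pair $(k,m)$ with $0\le k\le p-1$, and that $G$ has solvable subgroup membership problem. We also describe, up to commensurability, the finitely generated subgroups of all periodic multi-EGS groups, all periodic Grigorchuk groups $G_\omega$ and all periodic Šunić groups. The periodic multi-GGS groups and the periodic groups $G_\omega$ are shown to be subgroup separable. The proof replaces word-length reduction by a monotonicity property of the cycle space of a folded graph.

## 1. Introduction

### Previous results

Two groups are *commensurable* if they have isomorphic subgroups of finite index. Grigorchuk and Wilson [GrW] proved that every infinite finitely generated subgroup of the first Grigorchuk group is commensurable with the whole group. Garrido [Ga] proved that every infinite finitely generated subgroup of the Gupta–Sidki 3-group $G$ is commensurable with $G$ or $G\times G$. These two classes are distinct [GaW].

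The strongest extension so far is due to Francoeur and Leemann [FL]. If $G$ is a *periodic* GGS group on the $p$-adic tree, then every finitely generated subgroup is commensurable with one of $1,G,\dots,G^{p-1}$, and $G$ is subgroup separable.

These results, and the structure theory in [GLN, FGLN], rest on the *subgroup induction property*. To my knowledge, it has been established only for the first Grigorchuk group and the periodic GGS groups; see also [DR]. It cannot cover the neighbouring families:

- It forces a finitely generated branch group to be periodic [FL, Theorem A]. This excludes, for example, the Fabrykowski–Gupta group.
- It fails for multi-GGS groups with more than one directed generator, since these have an infinite proper subgroup equal to all of its own vertex sections.

We use a different method, which handles both situations.

### The groups

Let $p$ be a prime and $X=\mathbb F_p$. Groups act on the tree $X^*$ on the right. For $H\le \operatorname{Aut}X^*$ and $v\in X^*$, the *section* $H_v$ is the group induced by the stabiliser of $v$ on the subtree $vX^*\cong X^*$. We write $\mathrm{St}_H(n)$ for the stabiliser of level $n$, and $\mathrm{rist}_H(v)$ for the subgroup supported on $vX^*$. A level-transitive group $H$ is *branch* if $\prod_{v\in X^n}\mathrm{rist}_H(v)$ has finite index for all $n$.

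Let $A=\langle a\rangle$ have order $p$. Fix a non-empty set $J\subseteq X$, finite elementary abelian $p$-groups $B_j$ for $j\in J$, and homomorphisms
$$e^n_x\colon B_j\to\mathbb F_p\qquad(n\ge0,\ x\ne j).$$
Let $F$ be the free product of $A$ and the $B_j$. Let $\sigma\colon F\to\mathbb F_p$ be the exponent sum of $a$, and let $F$ act on $X$ by $x^g=x+\sigma(g)$. The *stage-$n$ sections* $g|_x\in F$ are defined by $(gh)|_x=g|_x\,h|_{x^g}$ and
$$a|_x=1,\qquad b|_j=b,\qquad b|_x=a^{e^n_x(b)}\qquad(b\in B_j,\ x\ne j).$$
They define actions $\pi_n$ of $F$ on $X^*$ by
$$(xw)^{\pi_n(g)}=x^g\,w^{\pi_{n+1}(g|_x)}.$$
Put $G_n=\pi_n(F)$ and $G=G_0$. A *standard subgroup* of $G_n$ is a subgroup $\pi_n\langle A,\,C_j\ (j\in J)\rangle$ with $C_j\le B_j$. Each $G_n$ has finitely many of them.

We consider three families.

- **(G) Branch GGS groups.** Here $p$ is odd, $J=\{0\}$, and $B_0=\langle b\rangle$ has order $p$. The numbers $e_x=e^n_x(b)$ do not depend on $n$, and $(e_1,\dots,e_{p-1})$ is not constant. We do not assume that $G$ is periodic.
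- **(E) Periodic multi-EGS groups** [KT]. Here $p$ is odd, the $B_j$ are non-trivial, the maps $(e^n_x)_{x\neq j}\colon B_j\to\mathbb F_p^{p-1}$ are injective and independent of $n$, and $G$ is periodic. The case $J=\{0\}$ gives the periodic *multi-GGS groups*.
- **(S) Periodic groups of Grigorchuk–Šunić type.** Here $J=\{0\}$, for each $n$ exactly one map $e^n_x$ is non-zero, and $G$ is periodic. We denote the non-zero map by $e^n$.

In (G) and (E) we have $G_n=G$. Call a group in (S) *full* if every subgroup of index $p$ in $B_0$ equals $\ker e^n$ for infinitely many $n$.

Family (S) contains all periodic Šunić groups [Šu]. For these $G_n=G$, and those defined by primitive polynomials of degree at least two are full. It also contains the uncountably many periodic Grigorchuk groups $G_\omega$ [Gr1], all of which are full.

### New results

**Theorem A.** *Let $G$ be in family (G). Every finitely generated subgroup of $G$ is commensurable with $G^k\times\mathbb Z^m$ for exactly one pair $(k,m)$ with $0\le k\le p-1$ and $m\ge0$. If $G$ is not periodic, all these pairs occur. If $G$ is periodic, exactly those with $m=0$ occur.*

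**Theorem B.**

1. *Let $G$ be in family (E), with infinite standard subgroups $S_1,\dots,S_r$. Up to commensurability, the finitely generated subgroups of $G$ are exactly the groups $S_1^{k_1}\times\dots\times S_r^{k_r}$ with $0\le k_i\le p-1$. In particular they fall into finitely many classes.*
2. *Let $G$ be in family (S). Every finitely generated subgroup is commensurable with a finite direct product of standard subgroups of some $G_n$. If $G$ is full, it is commensurable with a direct power of some $G_n$.*

Both follow from a structure theorem.

**Theorem C.** *Let $G$ be in one of the three families and let $H\le G$ be finitely generated. For all sufficiently large $n$ and all $v\in X^n$, the section $H_v$ is finite, or is conjugate in $G_n$ to a standard subgroup, or is generated by one level-transitive element. The last case occurs only for non-periodic groups in (G).*

**Theorem D.**

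1. *Periodic multi-GGS groups and full groups in (S) are subgroup separable.*
2. *Every group in (G) has solvable subgroup membership problem, although the non-periodic ones are not subgroup separable.*

For periodic GGS groups and the first Grigorchuk group, we recover the results of [GrW, Ga, FL] quoted above. The other cases are the new contribution. We do not treat the GGS group with constant vector, and we do not decide which of the products in Theorem B are commensurable with each other.

The proof lifts $H$ to $F$ and represents it by a folded graph of groups, following Stallings [St]; see also [KWM]. Passing to a section either loses an edge, or keeps the edge set and can only enlarge the cycle space. Both must stabilise, and we determine the stable graphs.

## 2. Preliminaries

In all three families every first-level section of $G_n$ is $G_{n+1}$. So all $G_n$ are periodic if $G$ is.

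For $U\le F$, its stage-$n$ sections are
$$U_x=\{g|_x: g\in U,\ \sigma(g)=0\}.$$
We have $\pi_{n+1}(U_x)=\pi_n(U)_x$. Conjugating $U$ only permutes the conjugacy classes of its sections. The same holds for an element of $\ker\sigma$.

**Lemma 2.1.** *Suppose that, for all $n\ge N$, we have $g_n\in F$ with $\sigma(g_n)\ne0$, and that $g_{n+1}$ is conjugate to a stage-$n$ section of $g_n^p$. Then $\pi_N(g_N)$ is level-transitive, and so has infinite order.*

*In particular, if $b\in B_j$ and $\sum_x e^n_x(b)\ne0$ for all $n\geq N$, then $G_N$ is not periodic.*

*Proof.* Suppose an automorphism permutes $X$ cyclically and its $p$th power has a first-level section transitive on $X^k$. Then it is transitive on $X^{k+1}$. Induction on $k$ gives the first claim. For the second, when $i\ne0$ the sections of $(a^ib)^p$ are conjugate to $a^{\sum_x e^n_x(b)}b$. ∎

Thus $\sum_xe^n_x(b)=0$ in family (E), and each of our groups satisfies one of the following conditions.

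- **(W1)** $J=\{0\}$, and for each $n$ exactly one map $e^n_x$ is non-zero.
- **(W2)** For all $n$, $j$ and $1\ne b\in B_j$, at least two of the numbers $e^n_x(b)$ are non-zero.

**Lemma 2.2.** *An infinite standard subgroup of $G_n$ is a just infinite branch group. Its sections at level $k$ are infinite standard subgroups of $G_{n+k}$.*

*Proof.* In (G) the subgroup is $G$, which is branch [FZ] and just infinite [FGU]. In (E) it is itself a periodic multi-EGS group, and such groups are branch and just infinite [KT]; see also [KT2, §3]. In both cases it equals all of its sections.

In (S), write $S_m=\pi_m\langle A,C\rangle$ and suppose that $S_n$ is infinite. The group $\mathrm{St}_{S_m}(1)$ embeds in $S_{m+1}^p$. If $e^m(C)=0$ for some $m\ge n$, then $S_m$ is finite, and hence so is $S_n$. Therefore $e^m(C)\ne0$ for all $m\ge n$. The embeddings are then subdirect, so the sections are as claimed and $S_n$ is level-transitive.

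Let $R\trianglelefteq S_{m+1}$ consist of those $g$ for which $(g,1,\dots,1)$ is in the image of $\mathrm{St}_{S_m}(1)$. This image contains $R^p$. We claim that $R$ has finite index.

Suppose $p$ is odd and $e^m=e^m_t$. Take $b,c\in C$ with $e^m(b)\neq0$. The elements $b$ and $c^{a^t}$ have trivial sections outside $\{0,t\}$ and $\{t,2t\}$ respectively. Their commutator shows that $R$ contains the image of $[a^{e^m(b)},c]$. So $S_{m+1}/R$ is abelian, and hence finite.

If $p=2$, then $R$ contains the image of $C\cap\ker e^m$. So $S_{m+1}/R$ is a periodic quotient of the infinite dihedral group, and is finite.

By induction, $\mathrm{St}_{S_n}(k)$ has finite index in $S_{n+k}^{p^k}$. Hence $S_n$ is branch. A finitely generated periodic branch group is just infinite [Gr2, Theorem 4]. ∎

## 3. Diagrams

### 3.1. Minimal diagrams

A *labelled graph* is a finite graph, with multiple edges allowed, carrying a subgroup $L_v\le F$ at each vertex and an element $\lambda(\varepsilon)\in F$ on each oriented edge. Reversing an edge inverts its label. A *label* of a walk $v_0\varepsilon_1v_1\cdots\varepsilon_kv_k$ is any product
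$$l_0\lambda(\varepsilon_1)l_1\cdots\lambda(\varepsilon_k)l_k,\qquad l_i\in L_{v_i}.$$
The labels of the closed walks at a vertex form a subgroup of $F$. If the graph is connected, the conjugacy class of this subgroup does not depend on the vertex. We say that the graph *represents* every subgroup in this class.

A *diagram* is a connected bipartite labelled graph of the following kind.

- Each vertex is an *$A$-vertex* $\alpha$, with $L_\alpha\le A$, or a *$B$-vertex* $\beta$ of some *type* $j\in J$, with $L_\beta\le B_j$.
- Each edge $\varepsilon$ runs from an $A$-vertex $\alpha(\varepsilon)$ to a $B$-vertex $\beta(\varepsilon)$, and has the type $j$ of $\beta(\varepsilon)$. Its label is $a^{s(\varepsilon)}r(\varepsilon)$ with $r(\varepsilon)\in B_j$.

The *position* of an edge $\varepsilon$ of type $j$ is $u(\varepsilon)=j-s(\varepsilon)\in\mathbb F_p$. An $A$-vertex with group $A$ is a *hub*. All other $A$-vertices have trivial group.

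Every finitely generated $U\le F$ is represented by a diagram. Indeed, write each generator as $a^{i_1}b_1\cdots a^{i_m}b_m$, allowing trivial factors. Form a circuit with edge labels $a^{i_1}b_1,1,\dots,a^{i_m}b_m,1$, and join these circuits at their initial vertices.

The *size* of a diagram is the pair (number of edges, number of vertices), ordered lexicographically. Let $\|U\|$ be the least size of a diagram representing $U$. A diagram attaining it is *minimal*.

**Lemma 3.1.** *A minimal diagram has the following properties.*

- **(R1)** *Distinct edges $\varepsilon,\eta$ of the same type at an $A$-vertex $\alpha$ satisfy $a^{s(\varepsilon)-s(\eta)}\notin L_\alpha$.*
- **(R2)** *Distinct edges $\varepsilon,\eta$ at a $B$-vertex $\beta$ satisfy $r(\varepsilon)r(\eta)^{-1}\notin L_\beta$.*
- **(R3)** *Every vertex of degree one has non-trivial group.*

*Proof.* Two operations preserve the represented conjugacy class. We may multiply an edge label, at its end $v$, by an element of $L_v$. We may also multiply all edge labels at $v$, at that end, by one element of the abelian free factor belonging to $v$.

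Suppose (R1) fails. By the first operation we may assume $s(\varepsilon)=s(\eta)$. If $\beta(\varepsilon)=\beta(\eta)$, adjoin $r(\varepsilon)^{-1}r(\eta)$ to the group of that vertex and delete $\eta$. Otherwise use the second operation to make the two labels equal. Then identify the two edges and their $B$-ends, giving the new vertex the product of the two groups. Either move preserves the represented class and removes an edge, contrary to minimality.

The proof of (R2) is symmetric. A vertex violating (R3) can be deleted together with its edge. ∎

When $J=\{0\}$, condition (R1) says that hubs have degree at most one, and that the edges at any other $A$-vertex have distinct positions.

### 3.2. Taking sections

Fix a stage $n$ and a diagram $\Gamma$ representing $U$. Define a labelled graph $\widetilde\Gamma$ as follows.

- Its vertices are the pairs $(v,x)$ with $x\in X$, except that the $p$ vertices over each hub are identified.
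- The edge $(\varepsilon,x)$ runs from $(\alpha(\varepsilon),x-s(\varepsilon))$ to $(\beta(\varepsilon),x)$ and has label $r(\varepsilon)|_x$.
- The group at $(\beta,x)$ is $\{l|_x:l\in L_\beta\}$. The groups over $A$-vertices are trivial.

A walk in $\Gamma$ from $v$ to $w$, with chosen elements $l_i$ and label $g$, lifts to a walk from $(v,x)$ to $(w,x^g)$ with label $g|_x$. Every labelled walk in $\widetilde\Gamma$ arises in this way, since at a hub we can change the second coordinate freely by inserting an element of $A$. Hence each $U_x$ is represented by a component of $\widetilde\Gamma$.

If $\varepsilon$ has type $j$, we say that $(\varepsilon,x)$ lies in *layer* $x-j$. The translation $x\mapsto x+1$ is an automorphism of the underlying graph and permutes the layers cyclically. Directly from the definitions:

> **(L)** Different lifts of an edge lie in different layers. Edges at a common lift of a $B$-vertex lie in the same layer. Two edges at a common lift of a non-hub $A$-vertex lie in the same layer if and only if their images in $\Gamma$ have the same position.

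Call the edges in layer $0$ and their $B$-ends *marked*. The marked lift of $\varepsilon$ starts at $(\alpha(\varepsilon),u(\varepsilon))$. Let $\Delta$ be obtained from $\widetilde\Gamma$ by deleting the marked edges and vertices. All labels and groups in $\Delta$ lie in $A$.

For each component $C$ of $\Delta$, let $L_C\le A$ be the group it represents. Choose a base vertex in $C$. For each vertex $y\in C$, choose a label $a^{f(y)}$ of a walk in $C$ from the base to $y$. The labels of the walks in $C$ from $y$ to $y'$ then form the coset $a^{f(y')-f(y)}L_C$.

Define $\Gamma'$ by contracting each $C$ to an $A$-vertex with group $L_C$, and giving the marked lift of $\varepsilon$ the label
$$a^{s'(\varepsilon)}r(\varepsilon),\qquad s'(\varepsilon)=f\bigl(\alpha(\varepsilon),u(\varepsilon)\bigr). \tag{1}$$
By the description of the walks in $C$, corresponding components of $\widetilde\Gamma$ and $\Gamma'$ represent the same groups. Thus each $U_x$ is represented by a component of $\Gamma'$, and this component is a diagram.

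We identify the edges and $B$-vertices of $\Gamma'$ with those of $\Gamma$. The types, the elements $r(\varepsilon)$, the groups $L_\beta$ and the ends $\beta(\varepsilon)$ are unchanged.

### 3.3. Stabilisation

The *cycle space* $\mathcal Z(\Gamma)$ consists of the edge sets having even degree at every vertex. For a connected graph it is an $\mathbb F_2$-space of dimension $|E|-|V|+1$. Its minimal non-empty members are the circuits, including those of length two.

**Lemma 3.2.** *If $z\in\mathcal Z(\widetilde\Gamma)$, then the marked edges of $z$ form a member of $\mathcal Z(\Gamma')$. Moreover, $\mathcal Z(\Gamma)\subseteq\mathcal Z(\Gamma')$, and $\|U_x\|\le\|U\|$.*

*Proof.* The first claim holds because an even number of edges of $z$ leave any set of vertices. For the second, apply the first to the full preimage of a member of $\mathcal Z(\Gamma)$.

Now take $\Gamma$ minimal. The component of $\Gamma'$ representing $U_x$ either has fewer edges than $\Gamma$ or has all of them. In the latter case its cycle space contains $\mathcal Z(\Gamma)$, so it has at most as many vertices as $\Gamma$. ∎

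Let $U_0\le F$ be finitely generated and let $x_0x_1\cdots$ be a ray in the tree. Define $U_{n+1}$ to be the stage-$n$ section of $U_n$ at $x_n$. By Lemma 3.2, $\|U_n\|$ is constant for $n\ge N$, say.

Choose a minimal diagram $\Gamma_N$ for $U_N$. Recursively, let $\Gamma_{n+1}$ be a component of $\Gamma_n'$ representing $U_{n+1}$. The proof of Lemma 3.2 shows that all $\Gamma_n$ with $n\ge N$ are minimal, have the same edges, and have the same cycle space $\mathcal Z$. In particular the same edge sets are circuits in all of them. We call $(\Gamma_n)_{n\ge N}$ a *stable sequence*.

Applying the first part of Lemma 3.2 to all translates of a cycle gives the key property:

> **(∗)** If $z\in\mathcal Z(\widetilde\Gamma_n)$, then the edges of $z$ in any one layer project to a member of $\mathcal Z$.

## 4. Classification of stable sequences

Fix a stable sequence with at least one edge. Throughout, $n\ge N$.

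### 4.1. Circuits and hubs

**Lemma 4.1.** *Let $g$ be any label of a walk going once round a circuit $c$ of $\Gamma_n$. Then $\sigma(g)\ne0$ and $\pi_n(g)$ is level-transitive. Consequently $c$ contains no hub, and its preimage in $\widetilde\Gamma_n$ is connected.*

*Proof.* Let $c$ have $m$ $B$-vertices. By (R1) and (R2), $g$ is conjugate to
$$a^{i_1}b_1\cdots a^{i_m}b_m,\qquad 1\ne b_k\in B_{j_k},$$
where $i_k\ne0$ whenever $j_{k-1}=j_k$, with indices read cyclically. This word is cyclically reduced in the free product. So $g$ is not conjugate into a free factor, and no conjugate of $g$ can be written with fewer than $m$ letters from $\bigcup B_j$.

Put $q=1$ if $\sigma(g)=0$, and $q=p$ otherwise. The lifts of the $q$-fold repetition of our labelled walk are closed and repeat no edge. One of them contains a marked edge. It contracts to a closed walk in $\Gamma_{n+1}$ without repeated edges. The edge set of that walk is a non-empty member of $\mathcal Z$ contained in $c$, so it is $c$.

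Hence some section of $g^q$ is conjugate to a label $g_1$ of $c$ in $\Gamma_{n+1}$. Repeating this gives labels $g_2,g_3,\dots$ at the later stages. The first paragraph applies to each of them.

Suppose $\sigma(g)=0$. A section of the displayed word is a product of $m$ factors, of which the $k$th is $b_k$ or lies in $A$. Since $g_1$ needs $m$ letters from $\bigcup B_j$, it is conjugate to $b_1\cdots b_m$. The types $j_k$ are not all equal, because $g_1$ is not conjugate into a factor. But then $\sigma(g_1)=0$, and every section of $b_1\cdots b_m$ has fewer than $m$ letters from $\bigcup B_j$. This contradicts the existence of $g_2$.

So $\sigma(g)\ne0$, and likewise $\sigma(g_i)\ne0$ for all $i$. Lemma 2.1 gives level-transitivity. A hub on $c$ would allow a label with $\sigma(g)=0$. Finally, the lift of the $p$-fold walk covers the whole preimage of $c$. ∎

**Lemma 4.2.** *If each of $\Lambda_1,\Lambda_2$ is a hub or a circuit of $\Gamma_n$, then they share a vertex. Thus $\Gamma_n$ has at most one hub, and it has none if it has a circuit.*

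*Proof.* Suppose they are disjoint, and let $P$ be a shortest path between them. Take a lift of $P$ and a non-trivial translate of that lift. These have no common edge. The preimages of $\Lambda_1$ and $\Lambda_2$ are connected, so the two lifts can be completed, inside these preimages, to a member of $\mathcal Z(\widetilde\Gamma_n)$.

By (∗), some member of $\mathcal Z$ contained in $\Lambda_1\cup P\cup\Lambda_2$ contains an edge of $P$. This is impossible, since that edge is a bridge of the subgraph. ∎

### 4.2. Trees

**Proposition 4.3.** *Suppose the $\Gamma_n$ are trees. For large $n$, the only $A$-vertex of $\Gamma_n$ is a hub. Hence $U_n$ is conjugate to $\langle A,\,C_j\ (j\in J)\rangle$ for some $C_j\le B_j$.*

*Proof.* We use the following observation twice.

> **(O)** Two distinct edges with the same position at a non-hub $A$-vertex of $\Gamma_n$ have a common $A$-vertex and different positions in $\Gamma_{n+1}$.

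Indeed, their types differ by (R1). Their marked lifts start at the same vertex, so (1) gives them the same value of $s'$.

*Each $\Gamma_n$ has a hub.* Suppose not. Then $\widetilde\Gamma_n$ is a disjoint union of $p$ copies of $\Gamma_n$, and one copy contains all marked edges. Hence at each $A$-vertex all edges have the same position. Also $\Gamma_{n+1}$ is this copy and has no hub, so the same conclusion holds for $\Gamma_{n+1}$. By (R3) some $A$-vertex has two edges. This contradicts (O).

By Lemma 4.2 the hub is unique. Root $\Gamma_n$ at it. In the rest of this proof, an *ancestor* of a $B$-vertex is a $B$-vertex lying strictly between it and the hub.

The graph $\widetilde\Gamma_n$ is a tree consisting of $p$ copies of $\Gamma_n$ glued at the hub, and $\Gamma_{n+1}=\Gamma_n'$. Let $C_*$ be the component of $\Delta$ containing the glued vertex. The *colour* of a $B$-vertex, at stage $n$, is the copy containing its marked lift. Two $B$-vertices adjacent to a non-hub $A$-vertex have the same colour if and only if the two connecting edges have the same position.

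**Case 1: (W2) holds.** The tree $\Gamma_n$ has a leaf other than the hub. By (R3) it is a $B$-vertex $\beta$ with $L_\beta\ne1$. By (W2), two unmarked lifts of $\beta$ carry the group $A$. Both must belong to the component of $\Delta$ that becomes the unique hub of $\Gamma_{n+1}$. They lie in different copies, so this component is $C_*$.

It follows that the ancestors of a $B$-vertex in $\Gamma_{n+1}$ are exactly its ancestors in $\Gamma_n$ that have the same colour as it. The ancestor relation therefore decreases with $n$. Take $n$ so large that it is constant from then on.

Suppose $\Gamma_n$ has a non-hub $A$-vertex. It has an edge $\varepsilon$ to its parent and, by (R3), an edge $\eta$ to a child. Since $\beta(\varepsilon)$ remains an ancestor of $\beta(\eta)$, the two edges have the same position. By (O) they have a common $A$-vertex and different positions in $\Gamma_{n+1}$. That vertex is not the hub, since it lies between $\beta(\eta)$ and its ancestor $\beta(\varepsilon)$. So $\beta(\varepsilon)$ is no longer an ancestor of $\beta(\eta)$ in $\Gamma_{n+2}$, a contradiction.

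In the remaining two cases $J=\{0\}$, so the hub has degree one. Call a $B$-vertex *inner* if its degree is at least two. This notion does not depend on $n$. It suffices to show that there are no inner vertices, for then $\Gamma_n$ is a single edge.

**Case 2: (W1) holds and $p=2$.** Here $G$ is periodic. By (R1) and (R3), every non-hub $A$-vertex has degree two. Let $\varepsilon^*$ be the other edge at $\alpha(\varepsilon)$, or $\varepsilon$ itself if $\alpha(\varepsilon)$ is the hub. Then $\varepsilon\mapsto\varepsilon^*$ is an involution, and $(\varepsilon,1)$ starts at the same vertex as the marked edge $(\varepsilon^*,0)$.

Suppose distinct edges $\varepsilon,\eta$ share a $B$-vertex, and put $b=r(\varepsilon)r(\eta)^{-1}$. The edges $(\varepsilon,1)$ and $(\eta,1)$ form a path in $\Delta$ with label $a^{e^n_1(b)}$. It joins the initial vertices of the distinct marked edges over $\varepsilon^*$ and $\eta^*$. By (R1) for $\Gamma_{n+1}$, we get $e^n_1(b)\ne0$. This holds for every $n\ge N$ with the same $b$, contradicting Lemma 2.1.

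**Case 3: (W1) holds and $p$ is odd.** Suppose there is an inner vertex. Fix $n$, and let $e^n_t$ be the non-zero map. Let $\beta_0$ be the neighbour of the hub; it is inner. Number the copies so that $(\beta_0,i)$ lies in copy $i$. Writing $\kappa$ for colour, we have $\kappa(\beta_0)=0$, and $(\beta,x)$ lies in copy $\kappa(\beta)+x$. Distinct $B$-vertices with a common neighbour have different colours.

Call an edge between a $B$-vertex $\beta$ and a child $\alpha$ *terminal* if no $B$-vertex below $\alpha$ has colour $\kappa(\beta)$. In this situation the subtree at $\alpha$, lifted to copy $\kappa(\beta)$, is a component of $\Delta$. It has degree one in $\Gamma_{n+1}$, so it is the hub by (R3). Hence:

**(a)** There is at most one terminal edge.

If an inner vertex has no inner vertex below it, then all edges to its children are terminal. By (a) there is only one such vertex, so all inner vertices lie on one path. The same holds in $\Gamma_{n+1}$. There, vertices of different stage-$n$ colours are separated by the vertex $C_*$, and a path meets at most two branches at $C_*$. Hence:

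**(b)** The inner vertices have at most two colours.

Next let $\beta\ne\beta_0$ be a $B$-vertex. Follow $\widetilde\Gamma_n$ from the marked lift of $\beta$ towards the glued vertex. After one marked edge, the path runs in $\Delta$ until it reaches the initial vertex of another marked edge. This happens at the glued vertex at the latest. By (R1) for $\Gamma_{n+1}$, this segment in $\Delta$ has non-trivial label. So it passes through a vertex $(\delta,t)$, where $\delta$ is an ancestor of $\beta$. Hence:

**(c)** Every $B$-vertex $\beta\ne\beta_0$ has an ancestor of colour $\kappa(\beta)-t$.

By (c), the $B$-vertices at distance two from $\beta_0$ have colour $t$. If there is an inner vertex other than $\beta_0$, then one of these is inner. By (b), every inner vertex therefore has colour $0$ or $t$.

Ancestors are inner and $-t\notin\{0,t\}$. So (c) shows that only $\beta_0$ has colour $0$. Thus an edge from $\beta_0$ to a child is terminal. Since the lowest inner vertex also has a terminal edge, (a) shows that $\beta_0$ is the only inner vertex. All other $B$-vertices then have colour $t$.

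The hub of $\Gamma_{n+1}$ is therefore a subtree of copy $0$ whose $B$-vertices all have the form $(\beta,-t)$. Since $e^n_{-t}=0$, all its labels and groups are trivial. This contradicts its being a hub.

Finally, a tree whose only $A$-vertex is a hub represents the group generated by $A$ and the $L_\beta$. ∎

### 4.3. Diagrams with a circuit

**Proposition 4.4.** *If $\mathcal Z\ne0$, then $G$ is a non-periodic group in (G), and each $\Gamma_n$ is a single circuit with trivial vertex groups.*

*Proof.* By Lemma 4.1, $G$ is not periodic, so it belongs to (G). By Lemmas 4.1 and 4.2, no $\Gamma_n$ has a hub and every $\widetilde\Gamma_n$ is connected. Thus $\Gamma_{n+1}=\Gamma_n'$.

If some $L_\beta$ were non-trivial, an unmarked lift of $\beta$ would carry the group $A$ and produce a hub in $\Gamma_{n+1}$. So all vertex groups are trivial. By (R3), all degrees are at least two.

Suppose the $\Gamma_n$ are not circuits.

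**Step 1: ears contain no interior $A$-vertex.** An *ear* of a circuit $c$ is a walk of positive length with both ends on $c$, possibly equal, whose edges and interior vertices are distinct and lie outside $c$.

Lift an ear, and close the lift inside the connected preimage of $c$. At an interior $A$-vertex, the two lifted edges lie in different layers, by (R1) and (L). Some layer would then have degree one at that vertex, contradicting (∗).

**Step 2: $\Gamma_n$ has only one $A$-vertex.** Fix a circuit $c$. Given a vertex outside $c$, take a shortest path from $c$ to it. Extend this path without backtracking until it meets $c$ or repeats a vertex. It must meet $c$ first, since there are no disjoint circuits. Thus each vertex outside $c$ is interior to an ear, and all $A$-vertices lie on $c$ by Step 1.

There is at least one ear $P$: if all vertices lie on $c$, take an edge outside $c$. The graph $c\cup P$ consists either of two circuits with one common vertex, or of three internally disjoint arcs with common ends. Each of these pieces is an ear of the circuit formed by the rest. By Step 1, only the branch vertices can be $A$-vertices.

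It remains to exclude three arcs $\alpha\,\beta_i\,\alpha'$, for $i=1,2,3$, with $\alpha\ne\alpha'$. Starting at $\alpha$, traverse the arcs in the order $1,2,3,1,2,3$. Each arc is traversed once in each direction, so this walk has a closed lift. The six lifted arcs are distinct. Otherwise the two arcs between a coinciding pair would form a closed lift of a circuit, contrary to Lemma 4.1.

Each lifted arc lies in a single layer. By (∗), a layer contains either none or exactly two of the six. By (R1) and (L), cyclically consecutive arcs lie in different layers. So do opposite arcs, being distinct lifts of the same arc. The layers would therefore divide the first, third and fifth arcs into pairs. This is impossible.

**Step 3: use of the non-constant vector.** Let $\alpha$ be the unique $A$-vertex of $\Gamma_n$. Write $r(\varepsilon)=b^{r_\varepsilon}$, $u_\varepsilon=u(\varepsilon)$ and $f(y)=f(\alpha,y)$. Since $\Gamma_{n+1}$ has trivial vertex groups,
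$$f(\beta(\varepsilon),x)=f(x+u_\varepsilon)+r_\varepsilon e_x\qquad(x\ne0).$$
Call two distinct edges $\varepsilon,\eta$ a *pair* if they share a $B$-vertex. For each pair,
$$f(x+u_\varepsilon)-f(x+u_\eta)=-(r_\varepsilon-r_\eta)e_x\qquad(x\neq 0). \tag{2}$$
The left side sums to zero over $x\in\mathbb F_p$. So (2) also holds at $x=0$ if we put $e_0=-\sum_{x\ne0}e_x$.

By (1), the positions in $\Gamma_{n+1}$ are $u'_\varepsilon=-f(u_\varepsilon)$. Equation (2) at $x=0$ gives $u'_\varepsilon-u'_\eta=(r_\varepsilon-r_\eta)e_0$. In particular $e_0\ne0$. Hence, for every $n>N$ and every pair,
$$\frac{f(x+u_\varepsilon)-f(x+u_\eta)}{u_\varepsilon-u_\eta}=-\frac{e_x}{e_0}\qquad(x\in\mathbb F_p). \tag{3}$$

Regard $f$ as a polynomial of degree $d\le p-1$. The right side of (3) is not constant, so $d\ge2$. The left side is the polynomial
$$\sum_{k=1}^d\frac{f^{(k)}(x)}{k!}\,h_k,\qquad h_k=\frac{u_\varepsilon^k-u_\eta^k}{u_\varepsilon-u_\eta}.$$
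The derivatives $f',\dots,f^{(d)}$ are non-zero and have distinct degrees less than $p$. They are thus linearly independent functions on $\mathbb F_p$. By (3), the numbers $h_1,\dots,h_d$ do not depend on the pair. In particular $h_2=u_\varepsilon+u_\eta$ does not.

We claim that $u_\varepsilon u_\eta$ does not depend on the pair either. If $d\ge3$, this follows from $h_3=(u_\varepsilon+u_\eta)^2-u_\varepsilon u_\eta$. If $d=2$, apply the statement about sums at stage $n+1$. It shows that $f(u_\varepsilon)+f(u_\eta)$ does not depend on the pair. Hence neither does $u_\varepsilon^2+u_\eta^2$, and the claim follows since $p$ is odd.

So the set $\{u_\varepsilon,u_\eta\}$ is the same for all pairs. All edges have distinct positions, so there is only one pair. As every $B$-vertex has degree at least two, $\Gamma_n$ is a circuit of length two. This is a contradiction. ∎

### 4.4. Proof of Theorem C

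Call a vertex $v$ of the tree *good* if $H_v$ has one of the three stated forms. Children of good vertices are good. This is clear for finite groups and for level-transitive cyclic groups, and follows from Lemma 2.2 for infinite standard subgroups.

Choose a finitely generated $U_0\le F$ with $\pi_0(U_0)=H$. Along any ray we obtain a stable sequence, and $\pi_n(U_n)$ is the section of $H$ at the vertex of level $n$ on the ray.

If the diagrams have no edges, then $U_n$ is finite. Otherwise Proposition 4.3 applies, or Proposition 4.4 and Lemma 4.1 apply. Thus every ray contains a good vertex. By König's lemma, only finitely many vertices are not good. ∎

## 5. Commensurability

The passage from sections to subgroups adapts the subdirect product arguments of [GrW, Ga, FL]. We use the following result of Garrido and Wilson [GaW, Theorem 1.2], in the form given in [FGLN, §3].

> If $S$ is a branch group and $N\le S$ has normaliser of finite index, then there are $k$ and $V\subseteq X^k$ such that $N$ contains $\prod_{v\in V}\mathrm{rist}_S(v)'$ and acts trivially on $wX^*$ for all $w\in X^k\setminus V$.

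Fix $G$ in one of our families. Call a group *basic* if it is finite, infinite cyclic, or isomorphic to a finite-index subgroup of an infinite standard subgroup of some $G_n$. Let $\mathcal C$ be the class of groups commensurable with finite direct products of basic groups. From now on, *closed* refers to the profinite topology.

**Lemma 5.1.** *Let $L$ be a subdirect product of basic groups $P_1,\dots,P_k$. Then $L\in\mathcal C$, and $L$ is closed in $P_1\times\dots\times P_k$.*

*Proof.* First let $P$ be basic and $N\trianglelefteq P$. We claim that $N\in\mathcal C$ and that there is $M\le P$ with
$$[M,N]=M\cap N=1,\qquad |P:MN|<\infty.$$
This is clear if $P$ is finite or cyclic. Otherwise let $P$ have finite index in an infinite standard subgroup $S$, and apply the quoted result to $N$, obtaining $V\subseteq X^l$.

Since $S$ is just infinite and branch, the non-trivial normal subgroup $\prod_{v\in X^l}\mathrm{rist}_S(v)'$ has finite index. Its intersection with $N$ is $\prod_{v\in V}\mathrm{rist}_S(v)'$. Each factor embeds with finite index in $S_v$, so it is basic by Lemma 2.2. Thus $N\in\mathcal C$, and we can take $M=P\cap\prod_{v\in X^l\setminus V}\mathrm{rist}_S(v)'$.

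Now use induction on $k$, the case $k=1$ being trivial. Let $Q$ be the projection of $L$ to $P_2\times\dots\times P_k$. Put $N=L\cap P_1\trianglelefteq P_1$, and choose $M$ as above. Let $L_0$ be the preimage of $M$ in $L$. Then $N\times L_0$ has finite index in $L$, and $L_0$ embeds with finite index in $Q$. So $L$ is commensurable with $N\times Q\in\mathcal C$.

The group $P_1/N$ is residually finite, since it contains $M$ with finite index. There is a homomorphism $\theta\colon Q\to P_1/N$ with
$$L=\{(x,y)\in P_1\times Q: xN=\theta(y)\}.$$
Hence $L$ is an intersection of finite-index subgroups of $P_1\times Q$.

Every finite-index subgroup of $Q$ is subdirect in a product of finite-index subgroups of $P_2,\dots,P_k$. By induction it is closed in $P_2\times\dots\times P_k$. Therefore every finite-index subgroup of $P_1\times Q$ is closed in the whole product, and so is $L$. ∎

Let $H\le G$ be finitely generated and take $n$ as in Theorem C. The section maps give a subdirect embedding
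$$\mathrm{St}_H(n)\hookrightarrow\prod_{v\in X^n}P_v,\qquad |H_v:P_v|<\infty. \tag{4}$$
Each $P_v$ is basic. By Lemma 5.1, $H$ is commensurable with a finite product of infinite standard subgroups and copies of $\mathbb Z$. No factor $\mathbb Z$ occurs if $G$ is periodic.

**Proof of Theorem B.** An infinite standard subgroup $S$ is branch, so it is commensurable with the product of its sections at any level.

In (E), this makes $S$ commensurable with $S^p$, and the exponents can be reduced to the stated range. Conversely, every listed product embeds in some $G^{p^n}$, which is commensurable with $G$. So every listed product occurs up to commensurability.

In (S), the same observation moves all factors to a common stage $n$. Suppose $G$ is full and $C<B_0$ is proper. Then $e^m(C)=0$ for infinitely many $m$, so $\pi_n\langle A,C\rangle$ is finite, as in the proof of Lemma 2.2. Thus $G_n$ is its own only infinite standard subgroup. ∎

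**Proof of Theorem A.** The only infinite standard subgroup is $G$, and it is commensurable with $G^p$. This gives the existence of $(k,m)$. If $G$ is not periodic, every $G^k\times\mathbb Z^m$ embeds in some $G^{p^n}$, and so occurs up to commensurability. If $G$ is periodic, the same argument applies with $m=0$.

For uniqueness, note that finite-index subgroups of $G$ have trivial centraliser. Indeed, an element moving $v$ commutes with no non-trivial element of $\mathrm{rist}_G(v)$. So a finite-index subgroup of $G^k\times\mathbb Z^m$ has centre of rank $m$, and its central quotient is a finite-index subgroup $L$ of $G^k$. The group $L$ is trivial exactly when $k=0$.

For $k\geq1$ we recover $k$ modulo $p-1$ from $L$, using the orbit-counting idea of [GaW]. Let $L$ act on the disjoint union of $k$ trees, and let $o_n$ be its number of orbits on level $n$. This sequence is non-decreasing and bounded by $k|G^k:L|$. Let $o$ be its final value. Orbit lengths are powers of $p$, so
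$$o\equiv kp^n\equiv k\pmod{p-1}.$$

We claim that $o$ is the largest number of non-trivial normal subgroups of $L$ with pairwise trivial intersections. The groups $\prod_{v\in O}\mathrm{rist}_L(v)$, for the orbits $O$ on a deep level, give $o$ such subgroups.

Conversely, given finitely many such subgroups, choose a level on which each acts non-trivially. If a normal subgroup contains an element $g$ moving $v$, then it contains $[[g,x],y]=[x,y]$ for all $x,y\in\mathrm{rist}_L(v)$. It therefore contains $\mathrm{rist}_L(w)'$ for every $w$ in the orbit of $v$. These derived groups are non-trivial, since $\mathrm{rist}_L(w)$ is isomorphic to a finite-index subgroup of $G$. So no two of our normal subgroups act non-trivially on the same orbit. This proves the claim, and with it uniqueness. ∎

## 6. Separability and membership

We need three known facts. Let $S$ be a multi-GGS group with $r\ge1$ independent directed generators, other than the GGS group with constant vector.

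- $S$ has the *congruence subgroup property*: every finite-index subgroup contains a level stabiliser [FGU; GU, Theorem A].
- $S/S'\cong C_p^{r+1}$ [AKT; GU, Lemma 1].
- $S$ contains every automorphism that fixes some level pointwise and has all its sections at that level in $\gamma_3(S)$ [AKT; GU, Lemma 1].

**Lemma 6.1.** *If $G$ is a periodic multi-GGS group and $S$ is an infinite standard subgroup, then every finite-index subgroup of $S$ is closed in $G$.*

*Proof.* Identify $A$ and $B=B_0$ with their images in $G$, and write $S=\langle A,C\rangle$. Put $\overline S=\bigcap_kS\,\mathrm{St}_G(k)$. By the congruence subgroup property for $S$, it suffices to prove $\overline S=S$. Note that sections of elements of $\overline S$ lie in $\overline S$.

Let $b\in B\cap\overline S$ and $S_1=\langle S,b\rangle$. The group $S_1'$ contains a level stabiliser of $S_1$, so $S_1=SS_1'$. Comparing abelianisations gives $b\in C$.

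Now let $g\in\overline S$. A reduced word with $m$ letters from $B$ has first-level sections with at most $\lceil m/2\rceil$ such letters. A word with at most one such letter has sections in $A\cup B$. So at some level $n$ all sections of $g$ lie in $(A\cup B)\cap\overline S\subseteq S$.

Choose $k$ with $\mathrm{St}_S(k)\le\gamma_3(S)$, and choose $s\in S$ with $gs^{-1}\in\mathrm{St}_G(n+k)$. The level-$n$ sections of $gs^{-1}$ lie in $\mathrm{St}_S(k)$. Hence $gs^{-1}\in S$. ∎

**Proof of Theorem D(1).** Let $H$ be finitely generated and consider (4). Every finite-index subgroup of each $P_v$ is closed in $G_n$. For multi-GGS groups this follows from Lemma 6.1 and residual finiteness. For full groups in (S), each $P_v$ is finite or has finite index in $G_n$.

By Lemma 5.1, the image of $\mathrm{St}_H(n)$ is therefore closed in $G_n^{p^n}$. Pulling back, $\mathrm{St}_H(n)$ is closed in $\mathrm{St}_G(n)$, and hence in $G$. Since $H$ is a finite union of its cosets, $H$ is closed. ∎

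**Proof of Theorem D(2).** All finite quotients of $G$ are $p$-groups, by the congruence subgroup property. Since $p$ is odd, an element $g$ of infinite order lies in the closure of $\langle g^2\rangle$. So a non-periodic $G$ is not subgroup separable.

The group $G$ is generated by a finite automaton, so its word problem is solvable. Level-transitivity of an element is also decidable. Indeed, let a word $g$ have $\sigma(g)\ne0$ and $b$-exponent sum $k$. The sections of $g^p$ have $b$-exponent sum $k$ and $a$-exponent sum $k\sum_{x\neq0} e_x$. By Lemma 2.1, an element is therefore level-transitive if and only if it is transitive on $X^2$.

Generators for the sections of a finitely generated subgroup can be computed by Schreier's method. If a section is finite, equal to $G$, or generated by a level-transitive element, exhaustive search will certify this.

Given generators of $H$ and an element $g$, put $K=\langle H,g\rangle$. Search all levels in parallel for a level $n$ at which every $H_v$ and every $K_v$ has such a certificate. The search ends by Theorem C.

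If $K_v=G\ne H_v$ for some $v\in X^n$, or if $g\notin H\,\mathrm{St}_G(n)$, then $g\notin H$. Otherwise, after multiplying $g$ by an element of $H$, we may assume $g\in\mathrm{St}_K(n)$.

The group $\mathrm{St}_K(n)$ embeds computably in $D=\prod_vK_v$. This is an explicit product of finite groups and copies of $G$ and $\mathbb Z$. Each $P_v$ in (4) is finite or has finite index in $K_v$. By Lemma 5.1, $\mathrm{St}_H(n)$ is closed in $D$.

Every finite quotient of $D$ factors through one of the computable quotients obtained by replacing $G$ with $G/\mathrm{St}_G(k)$ and $\mathbb Z$ with $\mathbb Z/k!\mathbb Z$. Enumerate these quotients and the elements of $\mathrm{St}_H(n)$ in parallel. Eventually we find either $g$ or a quotient separating $g$ from $\mathrm{St}_H(n)$. ∎
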